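# Outrunning Dephased Quantum Dragons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing quantum implementations of the Non-Equilibrium Green's Function (NEGF) method compute the transmission $\mathcal T(E)$ of small coherent devices, without a complexity guarantee. We give algorithms with proven cost for tight-binding devices of any size and disorder, including self-consistent dephasing. Let $\alpha$ be the energy scale of the device, $\tau$ the electron dwell time, and $\gamma\ge0$ the dephasing rate. For real Hamiltonians and single-channel leads, the number of block-encoding queries needed for error $\varepsilon$ is $\Theta\big(\alpha\tau/(\varepsilon\sqrt{1+\gamma\tau})\big)$. No condition number enters, and a dephased current is computed quadratically faster than the electron crosses the device. In a magnetic field the dephasing network is non-reversible. We nevertheless obtain $O\big((\alpha/\gamma)\sqrt N\log(2+\alpha/\gamma)/\varepsilon\big)$ queries for every dephased $N$-site device, which is optimal up to the logarithm. Classical algorithms need $\Omega(N)$ queries.

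## I. Introduction

The NEGF formalism gives the conductance of a nanodevice from its tight-binding Hamiltonian [1]. Its simplest form assumes that the electron keeps its phase throughout the device. Loss of phase is commonly described by Büttiker probes, which absorb electrons and reinject them incoherently [2,3]. The probe occupations must be found self-consistently, so the calculation becomes a resistor network whose conductances are themselves entries of a Green's function.

Yusf, Devkota, Novotny and Rupak [4] wrote the coherent problem as a linear system of equations (LSE). They solved it for 2-site and 6-site quantum dragons, which are disordered devices with $\mathcal T(E)=1$ [5], using the Harrow–Hassidim–Lloyd (HHL) algorithm [6] and a variational solver. Yang and Guo also applied a variational solver to NEGF [7]. Neither work determines the complexity of transport or computes a self-consistent dephased current.

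General algorithms do not settle the question. Optimal linear solvers have a cost proportional to the condition number [8]. Recent solvers go beyond it [9], but they return a state from which the current must still be read. Chen and Chan treat bulk observables of disordered electrons [10], and time-domain methods for open fermionic systems have costs at least linear in the simulated time [11]. The closest results are quantum walk algorithms for electrical networks [12,13], in particular the optimal resistance estimator of Apers, Roland and Zhang [14]. These require a reversible network and an oracle for its walk. Speedups for non-reversible chains have been studied for a different task, sampling the stationary distribution [15].

Here we determine the query complexity of the NEGF transmission. Given an upper bound $\mathcal T_*\ge\mathcal T$, which can be $1$ for a single-channel lead, the costs are

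$$
O\!\left(\frac{\alpha}{\varepsilon}\sqrt{\tau\,\min\{\tau,\mathcal T_*/\gamma\}}\right)\qquad\text{for real Hamiltonians and }\gamma\ge0, \tag{1}
$$

$$
O\!\left(\frac{\alpha}{\gamma}\,\frac{\sqrt{N\mathcal T_*}}{\varepsilon}\,\log\Big(2+\frac\alpha\gamma\Big)\right)\qquad\text{for all Hamiltonians and }\gamma>0. \tag{2}
$$

We prove lower bounds matching Eq. (1) up to a constant and Eq. (2) up to the logarithm. The problem of Ref. [4] is the case $\gamma=0$ of Eq. (1). Both algorithms rest on new LSEs in which the Hamiltonian appears linearly and large unknowns are paired with small multipliers.

Section II defines the devices. Section III gives the quantum routine, and Sec. IV constructs the two LSEs. Section V contains the lower bounds and the comparison with earlier methods, and Sec. VI concludes. All results are analytic.

## II. Nanodevices

### A. Coherent devices

The device has $N$ sites. These include two disjoint sets $L$ and $R$ of contact sites, one site for each channel of the source and the drain. With $\hbar=1$, define

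$$
K=A+\tfrac i2\Gamma,\qquad G=K^{-1},\qquad D=\Gamma^{1/2},\qquad S=1-iDGD .
$$

Here $A=E-H-\operatorname{Re}\Sigma$ is Hermitian, and $\Gamma\ge0$ is the diagonal matrix of linewidths. A device is *real* if $A$ is real.

In Ref. [4] each lead has one contact site, of linewidth $2t_L\sin q$. The matrix of the LSE there is $-K$, and the transmission is $|S_{RL}|^2$.

If $K\psi=0$, then $\Gamma\psi=A\psi=0$. Such bound states decouple from everything below, and $G$ then denotes the inverse on their orthogonal complement.

The identity $G^\dagger-G=iG^\dagger\Gamma G=iG\Gamma G^\dagger$ shows that $S$ is unitary and that

$$
G^\dagger DS=GD. \tag{3}
$$

### B. Dephased devices

A *probe* is a site $j\notin L\cup R$ with $\Gamma_j>0$. Put $\gamma=\min_j\Gamma_j$, where the minimum runs over all sites.

The matrix $P_{jk}=|S_{jk}|^2$ is doubly stochastic. The occupations $f$ and the transmission are defined by [2,3]

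$$
f|_L=1,\qquad f|_R=0,\qquad f_j=(Pf)_j\ \text{ elsewhere},\qquad \mathcal T=\sum_{j\in R}(Pf)_j. \tag{4}
$$

We take $f_j$ to be the probability that the Markov chain $P$, started at $j$, reaches $L$ before $R$. Thus $0\le f\le1$. Without probes, $\mathcal T$ is the Landauer transmission.

Write $F=\operatorname{diag}f$, and let $\|\cdot\|_2$ be the Frobenius norm. The entries of $(1-P)f$ sum to zero and vanish outside the contacts. Hence

$$
\mathcal T=\sum_{j\in L}\big((1-P)f\big)_j=f^{\mathsf T}(1-P)f=\tfrac12\sum_{j,k}P_{jk}(f_j-f_k)^2=\tfrac12\big\|[S,F]\big\|_2^2 . \tag{5}
$$

This does not require $P$ to be symmetric.

The dwell time is the stored charge per unit flux in each source channel,

$$
\tau_E=\operatorname{Tr}(G\Gamma FG^\dagger)=\sum_jf_j\Gamma_j\|Ge_j\|^2 .
$$

We write $\tau$ for a known upper bound on $\tau_E$. Unitarity gives $\|DGD\|\le2$, so for $\gamma>0$

$$
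\|GD\|^2\le4/\gamma,\qquad \|G^\dagger D\|^2\le 4/\gamma,\qquad \tau_E\le4N/\gamma. \tag{6}
$$

The choice $\tau=4N/\gamma$ is therefore always valid for a dephased device.

### C. Quantum access

A block-encoding of a matrix $M$ with normalization $a$ is a unitary having $M/a$ as a block. The device is given by a block-encoding $O_K$ of $K$ with normalization $\alpha$. In particular $\|A\|\le\alpha$ and $\|\Gamma\|\le2\alpha$. The matrix $\Gamma$ and the sets $L,R$ are known.

A query is a controlled call to $O_K$, its inverse, or the complex conjugate of either. Conjugates can be obtained gate by gate from a circuit, and only Sec. IV B uses them. To *estimate* a number means to do so with probability at least $2/3$.

We use three standard facts [16,17]:

- Sums and products of block-encoded matrices can be block-encoded, with normalizations that add and multiply.
- A matrix with a bounded number of entries per row and column can be block-encoded with $O(1)$ entry queries, with normalization of the order of its largest entry.
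- For Hermitian $B$ with normalization $O(1)$, the evolution $e^{iBt}$ can be implemented to constant error with $O(1+t)$ calls.

## III. Null Measurement

We never prepare the solution of an LSE. Instead we tune one matrix entry until a null vector appears, as in balancing a bridge circuit.

The routine adapts known ideas: the effective spectral gap lemma [18], witness-size estimation [14,19], weighted accounting of subroutine costs [20], and the repetition schedule of robust phase estimation [21]. We prove the form that we need.

### A. Hermitian systems

**Lemma 1.** *Let $B$ be Hermitian and block-encoded with normalization $1$, and let $e$ be a known unit vector. Suppose that $Bx=\theta e$ for some $x$ with $\langle e,x\rangle=1$ and $\|x\|\le2$. Then $\theta$ can be estimated within $\eta\le1$ using $O(1/\eta)$ calls. An error of norm $c_0\eta$ in $B$ is tolerated, where $c_0>0$ is an absolute constant.*

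*Proof.* The number $\theta=\langle x,Bx\rangle$ is real, and $|\theta|=\|Bx\|\le2$. We maintain $z$ and $r$ with $|\theta-z|\le r$, starting from $z=0$ and $r=2$. Put

$$
d=\theta-z,\qquad B_z=B-z\,ee^\dagger,\qquad \sigma=r/16,\qquad \mathcal R=(B_z-i\sigma)^{-1}.
$$

Since $B_zx=de$, we have $x=d\,\mathcal Re-i\sigma\mathcal Rx$. For $d\neq0$ we also have $\|\mathcal R^\dagger e\|=\|\mathcal R^\dagger B_zx\|/|d|\le2/|d|$. Taking the inner product of the first relation with $e$ gives

$$
\big|d\,\langle e,\mathcal Re\rangle-1\big|\le4\sigma/|d| .
$$

If $r/2\le|d|\le r$, the right side is at most $1/2$. In that case

$$
\sigma\operatorname{Re}\langle e,\mathcal Re\rangle=\int_0^\infty\sigma e^{-\sigma t}\,\langle e,\sin(B_zt)\,e\rangle\,dt
$$

has the sign of $d$ and modulus at least $1/32$.

We measure this quantity by a Hadamard test at an exponentially distributed time, discarding times above $6/\sigma$. The cutoff, a small constant simulation error, and an error $c_0\eta$ in $B$ together produce a bias below $1/64$ while $r\ge\eta$. Each test costs $O(1/r)$ calls.

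Move $z$ by $r/4$ in the direction of the measured sign, and replace $r$ by $3r/4$. If $|d|<r/2$, either direction preserves $|\theta-z|\le r$. Stop when $r\le\eta$.

In the $k$th step from the end, $O(k)$ repetitions reduce the failure probability to $2^{-k-3}$. The total cost is $O\big(\eta^{-1}\sum_kk(3/4)^k\big)=O(1/\eta)$. ∎

### B. Rescaled block systems

**Lemma 2.** *Let $M=(M_{mn})$ be a block matrix whose block row $0$ and block column $0$ are one-dimensional, with unit vector $e_0$. Suppose that, for real $\mathcal T$,*

$$
Mx=\mathcal Te_0,\qquad M^\dagger y=\mathcal Te_0,\qquad x_0=y_0=1 .
$$

*Let $\|x_n\|\le\xi_n$ and $\|y_m\|\le\upsilon_m$ be known bounds, with $\xi_0=\upsilon_0=1$. Suppose the blocks have block-encodings with normalizations $a_{mn}$ that can be applied, controlled on $(m,n)$, with $O(1)$ queries. Then $\mathcal T$ can be estimated within $\varepsilon$ using $O(\beta/\varepsilon)$ queries, where*

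$$
\beta=\sum_{m,n}a_{mn}\upsilon_m\xi_n .
$$

*Blocks with $\|M_{mn}\|/a_{mn}\le c_0\varepsilon/\beta$ need not be implemented.*

*Proof.* Since $|\mathcal T|=|\langle y,Mx\rangle|\le\beta$, we may assume $\varepsilon\le\beta$. Put $c_{mn}=a_{mn}\upsilon_m\xi_n/\beta$. Let $p_m$ and $q_n$ be the row and column sums of $c$, except that $p_0=q_0=1$. Discard other empty rows and columns, and define

$$
\tilde M_{mn}=\frac{\upsilon_m\xi_n\,M_{mn}}{\beta\sqrt{p_mq_n}},\qquad \tilde x_n=\frac{\sqrt{q_n}}{\xi_n}x_n,\qquad \tilde y_m=\frac{\sqrt{p_m}}{\upsilon_m}y_m .
$$

Then $\tilde M\tilde x$ and $\tilde M^\dagger\tilde y$ both equal $(\mathcal T/\beta)e_0$, and $\|\tilde x\|^2,\|\tilde y\|^2\le2$. Moreover

$$
\tilde M=V^\dagger\Big(\bigoplus_{m,n}M_{mn}/a_{mn}\Big)V',
$$

with the known contractions $V|m\rangle=\sum_n\sqrt{c_{mn}/p_m}\,|m,n\rangle$ and $V'|n\rangle=\sum_m\sqrt{c_{mn}/q_n}\,|m,n\rangle$. Thus $\tilde M$ is block-encoded with normalization $1$. Omitting the stated blocks changes it by at most $c_0\varepsilon/\beta$.

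Apply Lemma 1 with $\eta=\varepsilon/\beta$ to

$$
B=\begin{pmatrix}0&\tilde M\\ \tilde M^\dagger&0\end{pmatrix},\qquad x=\frac1{\sqrt2}\begin{pmatrix}\tilde y\\ \tilde x\end{pmatrix},\qquad e=\frac1{\sqrt2}\begin{pmatrix}e_0\\ e_0\end{pmatrix}. \qquad ∎
$$

We call the components of $x$ the unknowns and those of $y$ the multipliers.

## IV. Linear Systems for Transport

The unknowns below are $N\times N$ matrices, stored on two registers and measured in the Frobenius norm.

### A. Real devices

For a real device, $G$, $S$ and $P$ are symmetric. Define

$$
Y=GDF,\qquad Z=DY-(DY)^{\mathsf T}=i[S,F],\qquad \Lambda=G^\dagger DZ .
$$

Let $\Pi$ be the projector that deletes the diagonal entries of a matrix at the probe sites. Let $\Pi_L$ be the projector onto the source sites, and put $b=D\Pi_L$. Since $KY=DF$,

$$
\Pi KY=b .
$$

The unknown probe occupations have disappeared from this equation.

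Next, $DG^\dagger D=-i(S^\dagger-1)$ gives $D\Lambda=F-S^\dagger FS-[S,F]$. The commutator has zero diagonal and $P$ is symmetric, so $(D\Lambda)_{jj}=((1-P)f)_j$. Equations (4) and (5) then give

$$
\Pi\Lambda=\Lambda,\qquad \langle b,\Lambda\rangle=\mathcal T .
$$

Let $\mathcal A$ be the map $W\mapsto\frac12\big(DW-(DW)^{\mathsf T}\big)$. It is multiplication by $D$ followed by antisymmetrization of the two registers, so it has normalization $\sqrt{2\alpha}$. We have $\mathcal AY=Z/2$. Since $Z$ is antisymmetric, $\mathcal A^\dagger Z=DZ=K^\dagger\Lambda$.

These relations form the Hermitian LSE

$$
\begin{pmatrix}0&0&b^\dagger&0\\ 0&0&-K^\dagger\Pi&\mathcal A^\dagger\\ b&-\Pi K&0&0\\ 0&\mathcal A&0&-\frac12\end{pmatrix}
\begin{pmatrix}1\\ Y\\ \Lambda\\ Z\end{pmatrix}=\begin{pmatrix}\mathcal T\\0\\0\\0\end{pmatrix}, \tag{7}
$$

where $K$ acts by left multiplication. The Hamiltonian connects only $Y$ to $\Lambda$.

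It remains to bound the norms. First,

$$
\|Y\|_2^2=\sum_jf_j^2\Gamma_j\|Ge_j\|^2\le\tau . \tag{8}
$$

By Eq. (3), $\Lambda=i(GDF-G^\dagger DFS)$. As $G^\dagger=\bar G$, both terms have norm $\|Y\|_2$, so $\|\Lambda\|_2^2\le4\tau$. For $\gamma>0$, Eqs. (5) and (6) also give

$$
\|\Lambda\|_2^2\le\frac4\gamma\|Z\|_2^2=\frac{8\mathcal T}\gamma .
$$

Put $\tau_*=\min\{\tau,\mathcal T_*/\gamma\}$, with $\tau_*=\tau$ when $\gamma=0$. We have shown that $\|\Lambda\|_2\le3\sqrt{\tau_*}$.

For $Z$ we use $\|Z\|_2^2\le4\|\Gamma\|\,\|Y\|_2^2\le8\alpha\tau$ and $\|Z\|_2^2=2\mathcal T\le4\alpha\mathcal T_*/\gamma$. Together these give $\|Z\|_2\le3\sqrt{\alpha\tau_*}$. Finally, $\|b\|_2\le\alpha\sqrt\tau$.

Apply Lemma 2 with $x=y=(1,Y,\Lambda,Z)$. Each of the seven nonzero blocks of Eq. (7) contributes $O(\alpha\sqrt{\tau\tau_*})$ to $\beta$. This proves the first result.

**Theorem 1.** *For every real device with $\tau_E\le\tau$ and $\mathcal T\le\mathcal T_*$, the transmission can be estimated within $\varepsilon$ using the number of queries in Eq. (1).*

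The circuit uses two site registers and $O(1)$ further qubits, besides the ancillas of the block-encodings. Each query is accompanied by $O(1)$ uses of the circuits for $D$, $\Pi$ and $b$, and by a number of gates linear in the number of qubits.

### B. Devices in a magnetic field

Now let $A$ be complex and $\gamma>0$. The matrix $P$ need not be symmetric, so $\Pi\Lambda=\Lambda$ can fail.

Double stochasticity alone cannot give a square-root speedup. Two directed lanes that cross at step $j$ exactly when the $j$th input bit is $1$ compute parity, which needs linearly many queries to the chain [22]. We must use the fact that $P$ comes from a bounded Hamiltonian.

#### 1. An identity for the probe network

Put $X=2D^{-1}AD^{-1}$. This matrix is Hermitian and is block-encoded with normalization $\rho=2\alpha/\gamma\ge1$. For $s\ge1$ define

$$
g_s=(X/s+i)^{-1},\qquad \mathcal C_sW=[g_s,W].
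$$

Then $\|g_s\|\le1$, $S=1-2ig_1$, and $\mathcal C_s^\dagger W=[g_s^\dagger,W]$.

**Lemma 3.** *For every vector $f$, with $F=\operatorname{diag}f$, the vector $(1-P)f$ is the diagonal of*

$$
2\,\mathcal C_1^\dagger\mathcal C_1F+2i\int_1^\infty\mathcal C_s^\dagger\big(\mathcal C_s+\mathcal C_s^\dagger\big)\mathcal C_sF\,\frac{ds}s . \tag{9}
$$

*Proof.* For an eigenvalue $\lambda$ of $X$, let $\phi_s(\lambda)=-2\operatorname{arccot}(\lambda/s)$, with $\operatorname{arccot}$ taking values in $(0,\pi)$. Then

$$
e^{i\phi_s}=1-2ig_s(\lambda),\qquad \frac{\partial\phi_s}{\partial\ln s}=-2\operatorname{Re}g_s(\lambda).
$$

For two eigenvalues put $\theta_s=\phi_s(\lambda)-\phi_s(\lambda')$ and $\Delta_s=g_s(\lambda)-g_s(\lambda')$. We have $1-\cos\theta_s=2|\Delta_s|^2$, and therefore

$$
\frac{\partial}{\partial\ln s}(\theta_s-\sin\theta_s)=-4|\Delta_s|^2\operatorname{Re}\Delta_s .
$$

Since $\theta_s\to0$ as $s\to\infty$, integration yields

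$$
1-e^{i\theta_1}=2|\Delta_1|^2+4i\int_1^\infty|\Delta_s|^2\operatorname{Re}\Delta_s\,\frac{ds}s-i\theta_1 .
$$

Work in the eigenbasis of $X$. The map $F\mapsto F-SFS^\dagger$ multiplies the $(\lambda,\lambda')$ entry by $1-e^{i\theta_1}$, and $\mathcal C_s$ multiplies it by $\Delta_s$. Hence $F-SFS^\dagger$ equals expression (9) minus $i[\phi_1(X),F]$.

In the site basis this commutator has zero diagonal, because $F$ is diagonal. The diagonal of $SFS^\dagger$ is $Pf$. ∎

The integral is the Hall part of the network, and it resembles the Fermi-sea formulas for the Hall conductance [23]. What matters here is that every term in Eq. (9) begins and ends with a commutator.

Let $u$ solve Eq. (4) with $P^{\mathsf T}$ in place of $P$, and put $U=\operatorname{diag}u$. Evaluating $u^{\mathsf T}(1-P)f$ from either side shows that $P^{\mathsf T}$ has the same transmission as $P$. Equation (5) therefore gives

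$$
\|\mathcal C_1F\|_2^2=\|\mathcal C_1U\|_2^2=\mathcal T/2,\qquad \|F\|_2,\|U\|_2\le\sqrt N .
$$

We also have

$$
|\Delta_s|=\frac{s\,|\lambda-\lambda'|}{|\lambda+is|\,|\lambda'+is|}\le\mu_s:=\min\{1,2\rho/s\},\qquad
|\Delta_s|\le\min\{s,2\rho^2/s\}\,|\Delta_1| .
$$

Put $k_s=\min\{s,2\rho^2/s\}\sqrt{\mathcal T_*}$. A product of $l$ factors, each equal to $\mathcal C_s$ or $\mathcal C_s^\dagger$, applied to $F$ or $U$, then has norm at most $b_l$, where

$$
b_0=\sqrt N,\qquad b_l=\mu_s^{\,l-1}\min\{\mu_s\sqrt N,\;k_s\}\quad(l\ge1). \tag{10}
$$

#### 2. The linear system

Replace the integral in Eq. (9) by a finite Riemann sum of step $h\le1$ in $\ln s$. The scalar integrand has a uniformly bounded derivative in $\ln s$, and its modulus is at most $(2\rho/s)^3$. For any $\delta>0$, a step and cutoff polynomial in $\delta/\rho$ therefore give

$$
(1-P)f=\operatorname{diag}\Big(\sum_{\text{terms}}\omega\;\mathcal C^{(\nu)}\cdots\mathcal C^{(1)}F\Big)+Qf,\qquad\|Q\|\le\delta, \tag{11}
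$$

for all $f$. One term has $\nu=2$, $s=1$ and $\omega=2$. Each node $s$ gives two terms with $\nu=3$ and $\omega=2ih$. Every factor $\mathcal C^{(l)}$ is a commutator with some $g\in\{g_s,g_s^\dagger\}$.

The unknowns are the scalar $x_0=1$, the probe occupations, and three matrices $Y_l,Y_l',W_l$ for each factor of each term. Let $W_0$ be $x_0\Pi_L$ plus the diagonal matrix of probe occupations. Impose

$$
W_{l-1}-g^{-1}Y_l=0,\qquad W_{l-1}-Y_l'g^{-1}=0,\qquad Y_l-Y_l'-W_l=0 . \tag{12}
$$

These equations say that $W_l=\mathcal C^{(l)}W_{l-1}$. They are affine in $X$, because $g^{-1}=X/s\pm i$. Right multiplication by $X$ uses the conjugate oracle.

Define the vector $J=\operatorname{diag}\big(\sum\omega W_\nu\big)+Q\operatorname{diag}W_0$. The remaining rows impose $J_j=0$ at the probes, and row $0$ is $\sum_{j\in L}J_j$. This defines the matrix $M$. By Eqs. (4), (5) and (11), the physical occupations give $Mx=\mathcal Te_0$.

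For the multipliers, take $y_0=1$ and the values $u_j$ on the probe rows. On the three rows of Eq. (12) take, in order,

$$
g^\dagger\Omega_l,\qquad-\Omega_lg^\dagger,\qquad\Omega_l,\qquad\text{where}\quad\Omega_\nu=\bar\omega U,\quad\Omega_{l-1}=\mathcal C^{(l)\dagger}\Omega_l .
$$

Substitution shows that $M^\dagger y$ vanishes on the columns of $Y_l$, $Y_l'$ and $W_l$ for $l\ge1$.

On the remaining columns, $M^\dagger y$ is determined by $\operatorname{diag}\big(\sum\Omega_0\big)+Q^\dagger u$. By the adjoint of Eq. (11), this vector is $(1-P^{\mathsf T})u$. It vanishes at the probes and sums to $\mathcal T$ over $L$. Hence $M^\dagger y=\mathcal Te_0$.

#### 3. The cost

By Eq. (10),

$$
\|Y_l\|_2,\|Y_l'\|_2\le b_{l-1},\qquad \|W_l\|_2\le b_l\le b_{l-1},
$$

and the three multipliers of step $l$ have norm at most $|\omega|b_{\nu-l}$. The blocks of that step have normalization at most $1+\rho/s$, apart from those in column $0$, which have normalization $\sqrt{|L|}\le b_0$. Step $l$ thus contributes

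$$
O\big(|\omega|(1+\rho/s)\,b_{l-1}b_{\nu-l}\big)
$$

to $\beta$. The blocks joining $W_\nu$ to $J$ contribute $O(|\omega|b_0b_\nu)$, which is no larger.

The term with $\nu=2$ gives $O(\rho\sqrt{N\mathcal T_*})$. For $\nu=3$, both $b_0b_2$ and $b_1^2$ are at most $\sqrt N\mu_sk_s$, and

$$
(1+\rho/s)\,\mu_sk_s\le8\rho\sqrt{\mathcal T_*}\,\min\{1,\rho^2/s^2\}.
$$

Summing over the nodes with weight $h$ gives a total

$$
\beta_0=O\big(\rho\sqrt{N\mathcal T_*}\,(1+\ln\rho)\big).
$$

This bound is independent of the step and the cutoff.

The remainder $Q$ occupies four blocks, which join $x_0$ and the probe occupations to row $0$ and the probe rows. Assign each the normalization $a_{mn}=\beta_0/(\upsilon_m\xi_n)$, so that $\beta=5\beta_0$. For these blocks $\|M_{mn}\|/a_{mn}\le\delta N/\beta_0$. With $\delta\le\min\{c_0\varepsilon/5,\beta_0\}/N$, Lemma 2 allows them to be omitted.

Every other block uses $X$ at most once, so all blocks can be selected with $O(1)$ queries. Lemma 2 now gives the second result.

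**Theorem 2.** *For every $N$-site device with $\gamma>0$ and $\mathcal T\le\mathcal T_*$, real or complex, the transmission can be estimated within $\varepsilon$ using the number of queries in Eq. (2).*

No spectral gap, mixing time or dwell time is assumed.

## V. Results and Analysis

### A. Optimality

**Theorem 3.** *Let $0\le\gamma\le\alpha/4$ and $\tau\ge40/\alpha$. Consider real devices with single-channel leads and all linewidths at least $\gamma$.*

*(a) For $\varepsilon\le1/60$, estimating $\mathcal T$ under the promise $\tau_E\le\tau$ requires $\Omega\big(\alpha\sqrt{\tau\min\{\tau,1/\gamma\}}/\varepsilon\big)$ queries.*

*(b) Let $\gamma>0$, $\mathcal T_*\le1$ and $\varepsilon\le\mathcal T_*/60$, and assume the promise $\mathcal T\le\mathcal T_*$. Devices with at most $N\ge6$ sites require $\Omega\big((\alpha/\gamma)\sqrt{N\mathcal T_*}/\varepsilon\big)$ queries. If $\gamma\tau\ge24$, devices with $\tau_E\le\tau$ require $\Omega\big(\alpha\sqrt{\tau\mathcal T_*/\gamma}/\varepsilon\big)$ queries.*

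*Proof.* For $\|K\|\le\alpha/2$, put $\hat K=K/\alpha$ and use the oracle

$$
O_K=\begin{pmatrix}\hat K&(1-\hat K\hat K^\dagger)^{1/2}\\ (1-\hat K^\dagger\hat K)^{1/2}&-\hat K^\dagger\end{pmatrix}.
$$

The power series of the square root shows that $\|O_K-O_{K'}\|=O(\|K-K'\|/\alpha)$. Each query increases the distance between the states of two runs by at most this amount [24]. Two devices with the same $\Gamma$ whose transmissions differ by $3\varepsilon$ therefore force $\Omega(\alpha/\|K-K'\|)$ queries.

Appendix A constructs two such pairs.

- The first has $2n+2$ sites, for any $n\ge2$. It satisfies $\mathcal T\le\mathcal T_*$ and $\|K-K'\|=O(\gamma\varepsilon/\sqrt{n\mathcal T_*})$.
- The second exists for $\gamma\tau\le24$. It satisfies $\tau_E\le\tau$ and $\|K-K'\|=O(\varepsilon/\tau)$.

The first pair proves the bound in $N$. When $\gamma\tau\ge24$, choose $n=\lfloor\gamma\tau/8\rfloor-1$. Equation (6) then gives $\tau_E\le\tau$, which proves the rest of (b), and also (a) in this range. The second pair proves (a) when $\gamma\tau\le24$. ∎

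For real single-channel devices in this parameter range, Theorems 1 and 3 give the complexity

$$
\Theta\!\left(\frac{\alpha\tau}{\varepsilon\sqrt{1+\gamma\tau}}\right).
$$

Theorem 3(b) shows that Theorem 2 is optimal up to its logarithm.

### B. Classical cost

Suppose that a query returns one entry of $A$. Take two binary trees of depth $d$, rooted at the two contacts, with every linewidth equal to $\gamma$ and hopping $\gamma/60$. Join the $j$th leaves of the two trees by the same hopping exactly when an input bit $z_j$ equals $1$.

If all bits vanish, then $\mathcal T=0$. Otherwise a path of $2d+1$ bonds joins the contacts. Here $\|X\|\le1/10$ and $S=1-2\sum_{k\ge0}(iX)^k$, so on every bond

$$
|S_{jk}|\ge\frac1{15}-\frac{2}{90}>\frac1{25}.
$$

Equation (5) and the Cauchy–Schwarz inequality give $\mathcal T\ge1/[625(2d+1)]$.

Estimating $\mathcal T$ within $c/\log N$, for a small constant $c$, thus computes the OR of $2^d=\Theta(N)$ bits. This takes $\Omega(N)$ classical queries and $\Omega(\sqrt N)$ quantum queries [24]. Theorem 1 uses $O(\sqrt N\log N)$ entry queries, so the quantum advantage in this model is unconditional.

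### C. Quantum dragons

Consider a coherent dragon of the type in Ref. [4], with $\ell$ slices of $m$ sites. Its scattering state has unit weight on each slice and each contact. Hence $\tau_E=(\ell+2)/(2t_L\sin q)$, and Theorem 1 costs

$$
O\!\left(\frac{\alpha\,\ell}{\varepsilon\,t_L\sin q}\right).
$$

This is independent of $m$ and of the spectrum of the states decoupled from the leads. The algorithm needs neither the block-diagonalizing transformation nor the promise that $\mathcal T=1$.

Probes populate the decoupled states, so the reduction of a dragon to a uniform wire no longer applies. Equations (1) and (6) still give $O\big((\alpha/\gamma)\sqrt{\ell m}/\varepsilon\big)$ queries, whatever the disorder.

### D. Comparison with earlier methods

*Linear solvers.* For the $\ell$-slice dragon, the amplitude read out in Ref. [4] has size $(\ell+2)^{-1/2}$. Amplitude estimation then uses of order $\sqrt\ell/\varepsilon$ solver calls. The condition number is $\Omega(\ell)$, as a plane wave with a tent-shaped envelope shows, and it diverges at the energies of the decoupled states.

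Even with an optimal solver [8], this route costs at least of order $\ell^{3/2}/\varepsilon$. The solvers of Ref. [9] can avoid the divergence, but the readout factor remains. Theorem 1 gives $\ell/\varepsilon$ at fixed $\alpha/(t_L\sin q)$.

*Time evolution.* Simulating the dynamics for one dwell time by standard methods costs of order $\alpha\tau$ per run. When $\gamma\tau\gg1$, Theorem 1 is faster by a factor $\sqrt{\gamma\tau}$.

For example, suppose a cube of side $\ell$ in $d$ dimensions obeys Ohm's law, $\mathcal T=\Theta(\ell^{d-2})$, at fixed $\alpha/\gamma$. With $\mathcal T_*=O(\mathcal T)$, either theorem gives relative error $\varepsilon$ in $O(\ell/\varepsilon)$ queries. The diffusion time is of order $\ell^2$.

*Electrical networks.* For a real dephased device, one could implement $S$ by polynomial approximation [17] and run the estimator of Ref. [14] on $P$. Up to logarithms, this gives a cost $(\alpha/\gamma)\big(\mathcal T_*\sum_jf_j^2\big)^{1/2}/\varepsilon$.

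The proof of Theorem 1 uses $\tau$ only as a bound on $\|Y\|_2^2$, and Eqs. (6) and (8) give $\gamma\|Y\|_2^2\le4\sum_jf_j^2$. Our bound is therefore never worse. It has no logarithms and stays finite as $\gamma\to0$. A weakly coupled site detuned by order $\alpha$ contributes only of order $(\gamma/\alpha)^2f_j^2$ to $\gamma\|Y\|_2^2$, so the gain can reach a factor $\alpha/\gamma$. In a magnetic field the estimator of Ref. [14] does not apply, while Theorem 2 does.

## VI. Conclusions

We have determined, up to a constant, the quantum query complexity of the NEGF transmission of real single-channel devices, from the coherent to the diffusive regime. It is set by the dwell time and the dephasing rate. The square-root speedup survives a magnetic field, because the non-reversible part of the probe network is an integral of triple commutators.

The results have limits. They concern fault-tolerant circuits and noninteracting electrons with elastic probes. Theorem 2 is stated for queries only, and the tight dependence on $\varepsilon$ and $\alpha/\gamma$ is proved in the block-encoding model. For complex Hamiltonians we have not determined whether the logarithm is necessary, or how the optimal cost depends on the dwell time. These two questions, and interacting devices, remain open.

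## Appendix A: Explicit Parameters of the Hard Devices

In both families the contact sites have $A_{jj}=0$ and linewidth $\Gamma_0=\alpha/4$, as for leads at their band center. All other sites have linewidth $\gamma$.

### 1. Two slices

Take two slices of $n$ sites each, and let $\chi$ be the uniform unit vector on a slice. Couple each contact to the vector $\chi$ of its own slice with strength $\sqrt{\Gamma_0\gamma}/2$. Couple the slices by the matrix $(\gamma u/2)(1-\chi\chi^\dagger)$, where $0\le u\le1/2$. Then $\|K\|\le\alpha/4$.

The matrix $K$ splits into $2\times2$ blocks. In each of the two contact blocks, the off-diagonal entry of $S$ has modulus $1$. In each of the $n-1$ remaining blocks it has modulus $2u/(1+u^2)$.

By symmetry $f$ is constant on each slice. The network therefore consists of conductances $1$, $v^2$ and $1$ in series, with

$$
v=\frac{2u\sqrt{n-1}}{1+u^2},\qquad\mathcal T=\frac{v^2}{1+2v^2}.
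$$

On the allowed range, $dv/du\ge0.96\sqrt{n-1}$, and $v$ covers $[0,0.8]$.

For $v\in[\sqrt{\mathcal T_*}/4,\sqrt{\mathcal T_*}/2]$ we have $\mathcal T\le\mathcal T_*$ and $d\mathcal T/dv\ge\frac29\sqrt{\mathcal T_*}$. Over this interval $\mathcal T$ changes by at least $\mathcal T_*/18>3\varepsilon$. Two values of $u$ differing by $O(\varepsilon/\sqrt{n\mathcal T_*})$ thus give transmissions differing by $3\varepsilon$. Their matrices $K$ differ by $O(\gamma\varepsilon/\sqrt{n\mathcal T_*})$.

### 2. One resonant site

Let $\gamma\tau\le24$. Put $w=10/\tau\le\Gamma_0$ and $W=w+\gamma/2\le2.2\,w$. Couple one site $c$ to both contacts with strength $\sqrt{w\Gamma_0}/2$, and set $A_{cc}=uW$ with $u\in[1/4,1/2]$. Since $W\le\frac32\Gamma_0$, we have $\|K\|\le\alpha/2$.

Eliminating the contacts gives

$$
G_{cc}=\frac1{W(u+i)},\qquad P_{RL}=w^2|G_{cc}|^2,\qquad P_{Rc}=P_{Lc}=w\gamma|G_{cc}|^2 .
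$$

If the probe is present, its occupation is $1/2$. In either case

$$
\mathcal T=\frac{w}{W(1+u^2)},\qquad\Big|\frac{d\mathcal T}{du}\Big|\ge\frac15 .
$$

Over the allowed range $\mathcal T$ changes by at least $1/20\ge3\varepsilon$. A change of $3\varepsilon$ requires a change in $A_{cc}$ of at most $15\varepsilon W=O(\varepsilon/\tau)$.

Finally, unitarity of $S$ gives $|G_{jj}|\le2/\Gamma_0$ at the contacts. Hence

$$
\tau_E\le\operatorname{Tr}(G\Gamma G^\dagger)\le2\sum_j|G_{jj}|\le\frac2w+\frac8{\Gamma_0}\le\tau .
$$
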